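\documentclass{amsart}
\usepackage{amssymb, mathtools, enumerate}
\usepackage[hidelinks]{hyperref}
\usepackage{cleveref}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\fut{\langle}{\rangle}
\newcommand{\defn}[1]{\textbf{#1}}
\newcommand{\algebra}[1]{\mathfrak{#1}}
\newcommand{\variety}[1]{\mathcal{#1}}
\newcommand{\Fp}{\mathbb{F}_p}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title[The Finite Model Property]{The Finite Model Property for Locally Finite Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

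\begin{abstract}
We prove that a locally finite variety has the finite model property for first-order sentences if and only if it is the varietal product of a linear variety and an affine variety whose ring has only pseudofinite modules. For a finite ring that is commutative or has squarefree characteristic, we show that the condition on modules is equivalent to finite representation type. It follows from our treatment of unary algebras that all acts over a finite monoid are pseudofinite precisely when the principal right ideals of the monoid form a chain.
\end{abstract}

\maketitle

\section{Introduction}

A locally finite variety is generated by its finite members. Indeed, any universal sentence that fails somewhere in the variety already fails in a finite algebra. It is natural to ask when this remains true for arbitrary first-order sentences. When it does, we say that the variety has the finite model property.

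One reason to want this property is that it yields a decision procedure. For a finitely generated variety we can enumerate both the valid sentences and the sentences with a finite counterexample, and the finite model property says that each sentence appears on one of the two lists.

McKenzie and Valeriote showed that a decidable locally finite variety splits into a strongly abelian part, an affine part and a discriminator part \cite{MV}. The strongly abelian part is described by many-sorted unary algebras satisfying Valeriote's linearity condition \cite{Valeriote}. Their work reduces decidability to questions about modules and about discriminator varieties. Finite approximation has also been studied for particular kinds of algebra. For instance, Stepanova, Efremov and Chekanov investigate pseudofinite acts over monoids and show that every act over a finite group is pseudofinite \cite{SEC}.

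In this paper we characterise the locally finite varieties with the finite model property. The discriminator part must be trivial, the condition on the strongly abelian part is exactly linearity, and the condition on the affine part is that all modules over its ring be pseudofinite. As a special case we determine the finite monoids over which every act is pseudofinite.

We then prove that all modules over a finite-dimensional algebra over a finite field are pseudofinite if and only if the algebra has finite representation type. The same holds for every finite commutative ring. We fall short in one respect. For noncommutative rings whose characteristic is not squarefree, we show that finite representation type is sufficient, but not that it is necessary. The reason is that our argument uses the second Brauer--Thrall theorem, which is a theorem about algebras over fields.

\section{Pseudofinite Algebras}

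In this section we fix our terminology and record the structure theorem that we will rely on.

Signatures are finite, and may have finitely many sorts. Every sort of a structure is nonempty. We write $\algebra{A} \equiv_k \algebra{B}$ if the second player wins the $k$-round Ehrenfeucht--Fra\"iss\'e game on $\algebra{A}$ and $\algebra{B}$, with operations replaced by their graphs. Each sentence is invariant under some $\equiv_k$, each class of $\equiv_k$ is defined by a sentence, and $\equiv_k$ is preserved by direct products; see \cite{Hodges}.

\begin{definition}
A structure is \defn{pseudofinite} if every first-order sentence true in it has a finite model. A variety $\variety{V}$ has the \defn{finite model property} if every first-order sentence true in some member of $\variety{V}$ is true in some finite member of $\variety{V}$.
\end{definition}

A structure is \defn{interpretable} in $\algebra{A}$ if it is isomorphic to one whose domain is a definable set of tuples of $\algebra{A}$ modulo a definable equivalence relation, and whose relations and operations are definable. Parameters are allowed.

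\begin{lemma}\label{interpret}
A structure interpretable in a pseudofinite structure is pseudofinite.
\end{lemma}

\begin{proof}
Let $\algebra{B}$ be interpreted in the pseudofinite structure $\algebra{A}$ and let $\varphi$ be true in $\algebra{B}$. There is a sentence saying that, for some parameters, the interpreting formulas define a model of $\varphi$. It is true in $\algebra{A}$ and hence in a finite structure. What is interpreted there is a finite model of $\varphi$.
\end{proof}

We will apply the lemma to three structures that are plainly not pseudofinite: the one-way infinite path, a nonempty poset with no minimal element, and a set with an injective self-map that is not surjective. For the first of these, note that no finite graph has one vertex of degree one and all others of degree two.

We write $\variety{V} = \variety{V}_1 \otimes \dots \otimes \variety{V}_n$, and speak of a \defn{varietal product}, if $\variety{V}$ is the join of the subvarieties $\variety{V}_i$ and some term $t(x_1, \dots, x_n)$ equals $x_i$ in $\variety{V}_i$, for each $i$. Every member of $\variety{V}$ is then isomorphic to a product with one factor from each $\variety{V}_i$.

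A variety is \defn{affine} if it has a Mal'cev term and its members are polynomially equivalent to modules. It is a \defn{discriminator variety} if it is generated by algebras in which a fixed term $\tau(x,y,z)$ has value $z$ when $x = y$ and value $x$ otherwise.

\begin{definition}
Let $\variety{U}$ be a locally finite, many-sorted variety all of whose operations are unary. A one-sorted variety $\variety{S}$ is \defn{associated with $\variety{U}$} if there is a parameter-free interpretation $\Gamma$ such that
\begin{itemize}
\item the members of $\variety{S}$ are, up to isomorphism, the algebras $\Gamma(\algebra{B})$ with $\algebra{B} \in \variety{U}$,
\item each $\algebra{B} \in \variety{U}$ is interpretable in $\Gamma(\algebra{B})$.
\end{itemize}
\end{definition}

McKenzie and Valeriote call a variety \emph{structured} if it does not interpret the class of all graphs. The following combines their decomposition theorem for structured varieties with their description of the strongly abelian factor.

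\begin{theorem}[McKenzie and Valeriote \cite{MV}]\label{MV}
Let $\variety{V}$ be a one-sorted locally finite variety, and suppose that some graph is not interpretable in any member of $\variety{V}$. Then $\variety{V} = \variety{S} \otimes \variety{A} \otimes \variety{D}$, where $\variety{S}$ is associated with a locally finite many-sorted unary variety, $\variety{A}$ is affine and $\variety{D}$ is a discriminator variety.
\end{theorem}

\section{Unary Varieties}\label{section:unary}

In this section we decide which unary varieties have the finite model property. Throughout, $\variety{U}$ is a locally finite many-sorted unary variety. We identify terms that are equal in $\variety{U}$, so that there are only finitely many terms in any one variable.

\begin{definition}[Valeriote \cite{Valeriote}]
A term $t(x)$ is \defn{constant} if $\variety{U}$ satisfies $t(x) = t(x')$. A term $s(x)$ \defn{factors through} $t(x)$ if $s(x) = u(t(x))$ for some term $u$. The variety $\variety{U}$ is \defn{linear} if, of any two nonconstant terms in the same variable, one factors through the other.
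\end{definition}

We also call a one-sorted variety linear if it is associated with a linear $\variety{U}$.

We analyse an algebra using presents and futures, as McLean and Mikul\'as do for representations by partial functions \cite{MM}. The \defn{future} $\fut{a}$ of an element $a$ is the set of values of terms at $a$. The \defn{present} of $a$ is the set of elements having the same future as $a$. The sizes of futures, and so of presents, are bounded in terms of $\variety{U}$.

\begin{proposition}\label{linear}
If $\variety{U}$ is linear, then for every $\algebra{A} \in \variety{U}$ and every $k \geq 1$ there is a finite subalgebra $\algebra{A}'$ of $\algebra{A}$ with $\algebra{A}' \equiv_k \algebra{A}$.
\end{proposition}

\begin{proof}
Let $C$ be the set of values of constant terms in $\algebra{A}$. It is finite and closed under the operations, so its complement is a union of presents. Order the presents outside $C$ by inclusion of their futures.

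Every element of $\fut{a} \setminus C$ is the value at $a$ of a nonconstant term. By linearity, the presents below any given present therefore form a chain. Adding $C$ as a root, we obtain a tree $T$ of finite height whose nodes are disjoint and cover $\algebra{A}$. An operation sends an element either into its own node or into an ancestor of that node.

Number the elements of each node. Label a node with the following data for each of its elements $a$: the sort of $a$ and, for each operation $f$ applicable to $a$, the distance to the node containing $f(a)$ and the number of $f(a)$ in that node. There are finitely many labels. By a \emph{subtree} we mean a set of nodes that contains the root and is closed under ancestors. The union of a subtree is closed under the operations, and a label-preserving isomorphism of subtrees induces an isomorphism of their unions.

We now use the familiar pruning argument for trees. Define the \emph{type} of a node, recursively from the leaves, to consist of its label together with the number of its children of each type, counted up to a maximum of $k$. As $T$ has finite height, there are finitely many types. Starting at the root, whenever a retained node has $m$ children of some type, retain $\min(m,k)$ of them. This gives a finite subtree $T'$, in which each node has the type it had in $T$. Let $\algebra{A}'$ be the union of $T'$. Every label of $T$ occurs in $T'$, so no sort of $\algebra{A}'$ is empty.

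In the game on $\algebra{A}$ and $\algebra{A}'$, the second player maintains a type-preserving isomorphism between the subtrees generated by the elements played so far. Suppose $j < k$ rounds have been played, so that each node has at most $j$ children in its subtree.

If the next element lies in a node already matched, she answers using the isomorphism. Otherwise the path from the root to its node leaves the subtree at some node $P$, through a child of some type $\sigma$. If $m$ children of $P$ of type $\sigma$ are already matched, then $P$ has at least $m+1$ such children, and $m + 1 \leq k$. So the node matched with $P$ also has an unmatched child of type $\sigma$. Equality of types lets her copy the rest of the path, and she plays the element with the same number. Hence she wins.
\end{proof}

For the converse we glue free cyclic algebras together along two incomparable terms. Gluing of this kind also underlies the undecidability proof in \cite{Valeriote}.

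\begin{proposition}\label{nonlinear}
If $\variety{U}$ is not linear, then some member of $\variety{U}$ is not pseudofinite.
\end{proposition}

\begin{proof}
Let $s(x)$ and $t(x)$ be nonconstant terms, neither factoring through the other, and let $n$ be the number of nonconstant terms in $x$. For $i < \omega$, let $T_i$ be the set of nonconstant terms that factor through $s$ if $i$ is even, and through $t$ if $i$ is odd. Put $m = \abs{T_0 \cap T_1}$. Since $s \in T_0 \setminus T_1$ and $t \in T_1 \setminus T_0$, we have
\begin{equation}\label{sizes}
m < \abs{T_i} < n \quad\text{for every } i.
\end{equation}

Take the free algebra of $\variety{U}$ on generators $x_0, x_1, \dots$ of the sort of $x$, together with one further generator of each sort. The further generators generate a finite subalgebra $E$, which contains the values of all constant terms. The elements outside $E$ are the $u(x_i)$ with $u$ nonconstant, and distinct pairs $(u,i)$ give distinct elements.

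For $i < j$, identify $u(x_i)$ with $u(x_j)$ whenever $u \in T_i \cap \dots \cap T_{j-1}$. This defines an equivalence relation. It is a congruence, because applying an operation to a member of $T_i$ gives either a member of $T_i$ or a constant term. Let $\algebra{B}$ be the quotient, and in $\algebra{B}$ put $X_i = \fut{x_i} \setminus E$. Then
\[
\abs{X_i} = n, \qquad \abs{X_i \cap X_{i+1}} = \abs{T_i}, \qquad \abs{X_i \cap X_j} = m \text{ for } j \geq i+2.
\]

For every $b \in \algebra{B}$, the set $\fut{b} \setminus E$ is contained in some $X_i$. So the sets of this form having $n$ elements are exactly the $X_i$. They are uniformly definable from $b$, using the elements of $E$ as parameters. Join two of them when the size of their intersection lies strictly between $m$ and $n$. By \eqref{sizes}, this interprets the one-way infinite path in $\algebra{B}$, and \Cref{interpret} applies.
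\end{proof}

The right acts over a finite monoid $S$ form a unary variety with no constant terms, in which $xs$ factors through $xt$ if and only if $s \in tS$. So the two propositions have the following consequence.

\begin{corollary}
Every right act over a finite monoid $S$ is pseudofinite if and only if the principal right ideals of $S$ form a chain.
\end{corollary}

\section{Modules}\label{section:modules}

In this section we relate pseudofiniteness of modules to representation type. Modules are left modules, with one unary operation for each element of the ring. A finite ring has \defn{finite representation type} if, up to isomorphism, it has only finitely many finite indecomposable modules.

Recall that a \defn{pp-formula} is an existentially quantified finite system of homogeneous linear equations. We write $\varphi(M)$ for the solution set of $\varphi$ in $M$.

\begin{proposition}\label{finitetype}
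Every module over a finite ring of finite representation type is pseudofinite.
\end{proposition}

\begin{proof}
Let $X_1, \dots, X_r$ be the finite indecomposable modules. Every module $M$ has the form $\bigoplus_i X_i^{(\kappa_i)}$ for cardinals $\kappa_i$ \cite{RT}. By the Baur--Monk theorem \cite[Chapter~2]{Prest}, each sentence is equivalent, for modules, to a Boolean combination of statements $\abs{\varphi(M)/\psi(M)} \geq m$, where $\psi$ and $\varphi$ are pp-formulas and $\psi$ implies $\varphi$. Since pp-formulas commute with direct sums, such a statement keeps its truth value when each $\kappa_i$ is replaced by $\min(\kappa_i, n)$, provided $n \geq m$. Choosing $n$ large enough gives a finite model of the sentence.
\end{proof}

For the converse, let $R$ be a finite $\Fp$-algebra of infinite representation type. Write $k$ for the algebraic closure of $\Fp$ and $\overline{R}$ for $R \otimes k$. Tensor products without a subscript are over $\Fp$. We use two known results.

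\begin{enumerate}[(A)]
\item\label{BT}
For some $d$, there are infinitely many nonisomorphic $\overline{R}$-modules of dimension $d$ over $k$. Indeed $\overline{R}$ has infinite representation type by \cite{JL}, so this is the second Brauer--Thrall theorem \cite{Bautista, Bongartz}.
\item\label{endofinite}
Let $N$ be a module of finite length over its endomorphism ring $E$. Then every $E$-submodule of a finite power of $N$ is defined by a pp-formula. Moreover $N$ is a direct sum of copies of finitely many modules, each with a local endomorphism ring. See \cite[Section~4]{CB} and \cite[Section~4.4]{PSL}.
\end{enumerate}

We will take a generic member of the family in (\ref{BT}), following the idea behind Crawley-Boevey's generic modules \cite{CB}. On it we will find a definable map that is transcendental over $\Fp$. Passing from a field of fractions to a finitely generated ring will then keep every nonzero polynomial in this map injective, while stopping one of them from being surjective.

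By (\ref{BT}) and compactness, there is a field $\Omega$ containing $k$ and an action of $R$ on $\Omega^d$ by matrices such that
\begin{equation}\label{nonconstant}
\Omega^d \not\cong Y \otimes_k \Omega \quad\text{as } (R \otimes \Omega)\text{-modules, for every } \overline{R}\text{-module } Y.
\end{equation}
To see this, note that only $d$-dimensional $Y$ matter. For each of these, the condition is first order in the entries of the matrices, and any finitely many of the conditions can be met with $\Omega = k$.

Let $\Lambda$ be the subring of $\Omega$ generated by the entries of the matrices, and let $K$ be its field of fractions. Then $M = \Lambda^d$ and $G = K^d$ are $R$-modules. Put $\overline{G} = G \otimes k$ and $E = \End_{\overline{R}}(\overline{G})$.

Since $K$ is a finitely generated extension of $\Fp$, the ring $K \otimes k$ is a finite product of fields. It acts on $\overline{G}$ by endomorphisms, and $\overline{G}$ is free of rank $d$ over it. Hence $\overline{G}$ has finite length over $E$.

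\begin{lemma}\label{transcendental}
Some composition factor $S$ of the $E$-module $\overline{G}$ has $\End_E(S) \neq k$.
\end{lemma}

\begin{proof}
Suppose not. We first show that the summands of $\overline{G}$ provided by (\ref{endofinite}) are finite dimensional over $k$. Let $e \in E$ be the projection onto one of them, so that $eEe$ is local, and let $S$ be a composition factor with $eS \neq 0$.

By the Jacobson density theorem, $E$ acts densely on the $k$-space $S$, and therefore $eEe$ acts densely on $eS$. In particular $eS$ is a simple $eEe$-module. An element of a local ring acts on a simple module either as zero or invertibly, which is compatible with density only if $\dim_k eS = 1$. So the dimension of $e\overline{G}$ is at most the length of $\overline{G}$ over $E$.

Let $X$ be the direct sum of one summand of each isomorphism type. Then $X$ and $B = \End_{\overline{R}}(X)$ are finite dimensional over $k$. The compositum $L$ of $K$ and $k$ in $\Omega$ is one of the factors of $K \otimes k$. So $L^d$ is a direct summand of $\overline{G}$, and hence of a direct sum of copies of $X$. It follows that $H = \Hom_{\overline{R}}(X, L^d)$ is a projective right $B$-module and that evaluation
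\[
H \otimes_B X \longrightarrow L^d
\]
is an isomorphism. Indeed both statements hold with $X$ in place of $L^d$, and both pass to direct sums and summands.

Now $H$ is also a finite-dimensional $L$-space, and evaluation is $L$-linear. Let $J$ be the radical of $B$. As $k$ is algebraically closed, $B/J$ is a product of matrix algebras over $k$. Thus $J \otimes_k L$ is the radical of $B \otimes_k L$, and every finitely generated projective $(B \otimes_k L)$-module is extended from $B$. We have
\[
\Tor_1^{B \otimes_k L}\bigl(H, (B/J) \otimes_k L\bigr) \cong \Tor_1^B(H, B/J) = 0,
\]
so $H$ is projective over $B \otimes_k L$, say $H \cong P \otimes_k L$. Then $L^d \cong (P \otimes_B X) \otimes_k L$ as $(R \otimes L)$-modules. Extending scalars to $\Omega$ contradicts \eqref{nonconstant}.
\end{proof}

\begin{proposition}\label{infinitetype}
For some nonzero $f \in \Lambda$, the $R$-module $M_f = \Lambda[f^{-1}]^d$ is not pseudofinite.
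\end{proposition}

\begin{proof}
Take $S$ as in \Cref{transcendental} and choose $\theta \in \End_E(S) \setminus k$. Since $\End_E(S)$ is a division algebra over the algebraically closed field $k$, the map $q(\theta)$ is bijective for every nonzero polynomial $q$ over $\Fp$.

By (\ref{endofinite}), we can write $S = \varphi(\overline{G})/\psi(\overline{G})$ for pp-formulas $\varphi$ and $\psi$. The preimage in $\varphi(\overline{G})^2$ of the graph of $\theta$ is an $E$-submodule, so it is defined by a pp-formula $\rho$. The coefficients of these three formulas lie in $R \otimes k'$ for some finite subfield $k'$ of $k$. Use a prime to denote tensoring with $k'$.

Solution sets of pp-formulas are built from kernels and images, so they commute with flat extension of scalars. That is, for any pp-formula $\chi$ over $R'$ and any nonzero $f \in \Lambda$,
\[
\chi(M_f') = \chi(M') \otimes_\Lambda \Lambda[f^{-1}], \qquad
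\chi(G') = \chi(M') \otimes_\Lambda K, \qquad
\chi(\overline{G}) = \chi(G') \otimes_{k'} k.
\]
Also $\chi(M')$ is finitely generated, as $\Lambda$ is noetherian.

The assertion that $\psi$ implies $\varphi$ and that $\rho$ defines an endomorphism of $\varphi/\psi$ amounts to finitely many implications between pp-formulas. These hold in $\overline{G}$ and hence in $G'$. Clearing the denominators needed for finitely many generators, we find $f$ such that they hold in $M_f'$.

The $\Lambda[f^{-1}]$-module $Q = \varphi(M_f')/\psi(M_f')$ is finitely generated, so after replacing $f$ by a nonzero multiple we may assume it is free. By the displayed equations, $Q$ is nonzero and embeds in $S$, and $\rho$ defines the restriction of $\theta$ to $Q$. This restriction is $\Lambda[f^{-1}]$-linear, since multiplication by a scalar is an endomorphism of $M_f'$ and so preserves $\rho$.

Let $\mathfrak{m}$ be a maximal ideal of $\Lambda[f^{-1}]$. This ring is finitely generated over $\Fp$, so its quotient by $\mathfrak{m}$ is a finite field. Therefore $Q/\mathfrak{m}Q$ is finite and nonzero, and $q(\theta)$ annihilates it for some nonzero polynomial $q$ over $\Fp$. Thus $q(\theta)$ is an injective self-map of $Q$ with image inside the proper subset $\mathfrak{m}Q$.

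The set $Q$ with this map is interpretable in $M_f'$. Choosing a basis of $k'$ over $\Fp$ interprets $M_f'$ in the $R$-module $M_f$. The result follows by \Cref{interpret}.
\end{proof}

\begin{theorem}\label{rings}
Let $R$ be a finite ring of squarefree characteristic. Then every $R$-module is pseudofinite if and only if $R$ has finite representation type.
\end{theorem}

\begin{proof}
One direction is \Cref{finitetype}. For the other, $R$ is a finite product of algebras over prime fields. If $R$ has infinite representation type then so does one of the factors, and \Cref{infinitetype} applies to that factor.
\end{proof}

\section{The Finite Model Property}\label{section:main}

In this section we assemble the main theorem. We begin by transferring our question from affine varieties to modules.

We need the following facts from \cite[Chapter~9]{FM}. To a locally finite affine variety $\variety{A}$ there belongs a finite ring $R$, the \defn{ring of $\variety{A}$}. Each term $t(x_1, \dots, x_n)$ has coefficients $r_1, \dots, r_n \in R$, and terms that are equal in $\variety{A}$ have the same coefficients. Once an element $0$ of a member of $\variety{A}$ is chosen, that member carries an $R$-module structure, given by polynomial operations, in which
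\begin{equation}\label{affine}
t(x_1, \dots, x_n) = r_1 x_1 + \dots + r_n x_n + t(0, \dots, 0).
\end{equation}
Every $R$-module arises in this way.

\begin{lemma}\label{affinelemma}
If every $R$-module is pseudofinite, then $\variety{A}$ has the finite model property. Otherwise some member of $\variety{A}$ is not pseudofinite.
\end{lemma}

\begin{proof}
The second statement follows from \Cref{interpret}. For the first, let $\varphi$ be true in $\algebra{A} \in \variety{A}$. Choose $0$, and name the element $c_f = f(0, \dots, 0)$ for each basic operation $f$. By \eqref{affine}, we can translate $\varphi$ into a sentence about an $R$-module with these constants.

A single sentence can state this translation, the axioms of $R$-modules, and the finitely many $R$-linear relations satisfied by the $c_f$. Quantifying the constants existentially and using the hypothesis, we see that this sentence has a finite model. Define the basic operations on the model by \eqref{affine}.

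The resulting algebra satisfies $\varphi$. In it, every term has its usual coefficients, and its constant part is the same linear combination of the $c_f$ as in $\algebra{A}$. Hence the algebra satisfies every identity of $\variety{A}$.
\end{proof}

\begin{lemma}\label{discriminator}
Every nontrivial discriminator variety has a member that is not pseudofinite.
\end{lemma}

\begin{proof}
Take a member with at least two elements on which $\tau$ is the discriminator, and form the algebra of locally constant functions from the Cantor space to it. In this algebra, $\tau(a,b,c) = \tau(a,b,d)$ holds if and only if $c$ and $d$ agree wherever $a$ and $b$ do. The sets on which two functions agree are exactly the clopen sets. So we can interpret the poset of nonempty clopen sets, which has no minimal element.
\end{proof}

\begin{theorem}\label{main}
For a one-sorted locally finite variety $\variety{V}$, the following are equivalent.
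\begin{enumerate}[(i)]
\item\label{fmp} The variety $\variety{V}$ has the finite model property.
\item\label{pseudo} Every member of $\variety{V}$ is pseudofinite.
\item\label{structure} We have $\variety{V} = \variety{S} \otimes \variety{A}$, where $\variety{S}$ is linear, $\variety{A}$ is affine and every module over the ring of $\variety{A}$ is pseudofinite.
\end{enumerate}
If the ring in (\ref{structure}) has squarefree characteristic, then the condition on it is equivalent to its having finite representation type.
\end{theorem}

\begin{proof}
That (\ref{fmp}) implies (\ref{pseudo}) is immediate.

Assume (\ref{pseudo}). By \Cref{interpret}, no member of $\variety{V}$ interprets the one-way infinite path. So \Cref{MV} gives $\variety{V} = \variety{S} \otimes \variety{A} \otimes \variety{D}$, with $\variety{S}$ associated with a unary variety $\variety{U}$. By \Cref{discriminator}, the factor $\variety{D}$ is trivial. Each member of $\variety{U}$ is interpretable in a member of $\variety{S}$ and so is pseudofinite. Hence $\variety{U}$ is linear, by \Cref{nonlinear}. The condition on modules follows from \Cref{affinelemma}.

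Assume (\ref{structure}). By \Cref{linear}, the unary variety with which $\variety{S}$ is associated has the finite model property. Translating sentences along the interpretation, we see that $\variety{S}$ has it too. So does $\variety{A}$, by \Cref{affinelemma}.

Now a member of $\variety{V}$ has the form $\algebra{B} \times \algebra{C}$ with $\algebra{B} \in \variety{S}$ and $\algebra{C} \in \variety{A}$. Given $k$, choose finite $\algebra{B}' \in \variety{S}$ and $\algebra{C}' \in \variety{A}$ with $\algebra{B}' \equiv_k \algebra{B}$ and $\algebra{C}' \equiv_k \algebra{C}$. Then $\algebra{B}' \times \algebra{C}'$ is a finite member of $\variety{V}$ with $\algebra{B}' \times \algebra{C}' \equiv_k \algebra{B} \times \algebra{C}$. This proves (\ref{fmp}).

The last assertion is \Cref{rings}.
\end{proof}

Condition (\ref{pseudo}) passes to subclasses, so we obtain a fact that is not evident from the definition.

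\begin{corollary}
If a locally finite variety has the finite model property, then so does each of its subvarieties.
\end{corollary}

\section{Failure of the Finite Model Property}

The module in \Cref{infinitetype} was obtained indirectly. For commutative rings we can write down a module with the same behaviour, and the construction works in any characteristic.

\begin{example}\label{example}
Let $R$ be a finite commutative ring that is not a principal ideal ring. Then the maximal ideal of one of its local factors is not principal. After passing to a quotient, we may therefore assume that $R$ is local, that its maximal ideal $\mathfrak{m}$ has square zero, and that $\mathfrak{m}$ has a basis $u, v$ over $F = R/\mathfrak{m}$. Put
\[
M = R[T]/(v - Tu).
\]
Both $M/\mathfrak{m}M$ and $\mathfrak{m}M$ are isomorphic to $F[T]$. Under these identifications, the maps $M/\mathfrak{m}M \to \mathfrak{m}M$ induced by $u$ and $v$ are the identity and multiplication by $T$ respectively.

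So the formula $vx = uy$ defines multiplication by $T$ on the interpretable set $M/\mathfrak{m}M$. This map is injective but not surjective, and hence $M$ is not pseudofinite.
\end{example}

Over a finite commutative principal ideal ring, every finite module is a direct sum of cyclic modules, so the ring has finite representation type. Combining \Cref{finitetype} with \Cref{example} gives our last result.

\begin{corollary}
For a finite commutative ring $R$, the following are equivalent: every $R$-module is pseudofinite; $R$ has finite representation type; $R$ is a principal ideal ring.
\end{corollary}

\end{document}
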